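\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}{Problem}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\bs}{\setminus}
\newcommand{\Bisect}{\textsc{GeoBisect}}
\newcommand{\Scale}{\textsc{GeoScale}}
\newcommand{\Balance}{\textsc{GeoBalance}}
\providecommand{\abs}[1]{\lvert#1\rvert}
\providecommand{\norm}[1]{\lVert#1\rVert}

\title{Computing Geodesics in Tree Space in Almost Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the geodesic between two phylogenetic trees with $n$ leaves, in the tree space of Billera, Holmes, and Vogtmann, can be computed exactly and deterministically in $n^{1+o(1)}\log U$ operations when the squared edge lengths are integers at most $U$. For arbitrary real lengths, we compute it exactly in $O(n^2\alpha(n)\log n)$ operations, where $\alpha$ is the inverse Ackermann function, and find its length to relative error $\varepsilon$ in $n^{1+o(1)}\log(1/\varepsilon)$ operations. The algorithm of Owen and Provan takes $O(n^4)$. Our main tool is a directed graph with $O(n\alpha(n))$ arcs whose reachability relation is the incompatibility relation between the splits of the two trees. This size is optimal. Conversely, a minimum $s$--$t$ cut in any directed graph reduces in linear time to one geodesic, so for polynomially bounded integer data the two problems have the same complexity up to polylogarithmic factors.
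\end{abstract}

\section{Introduction}
Different genes, and different methods of inference, often suggest different evolutionary trees for the same organisms. Billera, Holmes, and Vogtmann \cite{BHV} made such trees the points of a non-positively curved space $\T_n$, in which any two trees with $n$ leaves are joined by a unique shortest path, the \emph{geodesic}. Means \cite{MOP} and principal components \cite{Nye} of samples of trees are defined in terms of geodesics, and computing them requires finding a great many geodesics. In this paper, we determine the cost of finding one, up to a factor $n^{o(1)}$.

The closest earlier work is that of Owen \cite{Owen} and of Owen and Provan \cite{OP}. Owen found the shortest path through a given sequence of orthants in linear time, and gave two exponential algorithms for choosing the sequence. Owen and Provan chose it in $O(n^4)$ time, by solving vertex cover problems in the graph of incompatible pairs of splits. Theirs is the bound quoted in current applications \cite{Phyla}. Hirai \cite[Section 2.2]{Hirai} pointed out that the geodesic is given by a parametric maximum flow in this graph, and Skwerer and Provan \cite{SP} used parametric flows to update a geodesic as an endpoint moves. Combining Hirai's observation with general flow algorithms gives $O(n^3)$ operations \cite{GGT}, or $n^{2+o(1)}$ for polynomially bounded integer lengths \cite{Axiotis,Chen}. No method that writes down the graph can be subquadratic, since the graph can have order $n^2$ edges. Amenta et al.\ \cite{Amenta} approximate the distance within a factor $\sqrt2$ in linear time. In work on consensus trees, Jansson, Shen, and Sung \cite{JSS} avoid listing the incompatible pairs when solving a simpler problem, that of removing each split which is incompatible with a heavier one.

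Our main result is that the geodesic can be computed exactly in $n^{1+o(1)}\log U$ operations, where the squared lengths are integers at most $U$ (Theorem~\ref{th:main}). Three ideas are involved. First, the splits of the two trees can be arranged in alternating layers, so that incompatibility is described by only $O(n)$ paths in the trees. This lets us replace the incompatibility graph by a network with $O(n\alpha(n))$ arcs, and no smaller order is possible. Second, the geodesic can be extracted from this network by $O(\log n\log(nU))$ maximum flows with capacities polynomial in $n$, to which the almost linear algorithms of \cite{Chen,Brand} apply. Third, the reduction can be reversed, so that general flow algorithms cannot be avoided. The network also gives an exact $O(n^2\alpha(n)\log n)$ algorithm for real lengths, and a simple $O(\varepsilon^{-2}n\alpha(n)\log n)$ approximation scheme that uses no flow algorithm. We do not obtain an exact $n(\log n)^{O(1)}$ algorithm, nor an exact $O(n^{2-\eta})$ algorithm for real lengths. We show that either would give the same bound for minimum $s$--$t$ cuts, where to our knowledge both questions are open.

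Section 2 recalls tree space and expresses the geodesic through a load balancing problem. Section 3 constructs the network (Theorem~\ref{th:network}) and shows that its size is optimal (Proposition~\ref{prop:lower}). Section 4 proves the facts about flows that we need. Section 5 gives the algorithms for integer lengths (Theorems~\ref{th:bisect} and~\ref{th:main}) and for real lengths (Theorems~\ref{th:real} and~\ref{th:approx}). Section 6 contains the reduction from minimum cuts (Theorem~\ref{th:converse}).

\section{Tree Space and Geodesic Distance}
This section fixes notation and describes the geodesic in the form that our algorithms use.

\subsection{Tree Space}
A \emph{tree} has leaves $X=\{1,\dots,n\}$, an additional leaf $0$ serving as the root, and no vertex of degree two. It need not be binary. Each interior edge has a positive length, and determines a \emph{split} of $X\cup\{0\}$ into two parts. We identify the split with its \emph{cluster}, the part not containing $0$. Two clusters are \emph{compatible} if they are disjoint or one contains the other, and \emph{incompatible} otherwise. A set of clusters belongs to a tree exactly when its members are pairwise compatible.

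Write $\abs{e}_T$ for the length of the split $e$ in $T$, with $\abs{e}_T=0$ if $e$ is absent. The trees whose splits lie in a given compatible set form a Euclidean orthant with coordinates $\abs{e}_T$, and $\T_n$ is the union of these orthants. The distance $d(T_1,T_2)$ is the length of a shortest path in $\T_n$. This path is unique because $\T_n$ is CAT(0) \cite[Lemma 4.1]{BHV}. If pendant edges are given lengths, their squared differences are simply added to $d^2$.

\subsection{Geodesic Distance}
Fix trees $T_1$ and $T_2$ with split sets $\Sigma_1$ and $\Sigma_2$. Let $A\subseteq\Sigma_1$ and $B\subseteq \Sigma_2$ consist of the splits that are incompatible with some split of the other tree, and let $C=(\Sigma_1\cup\Sigma_2)\bs(A\cup B)$. All common splits lie in $C$. If $A$ is empty, the geodesic is a line segment, so we assume it is not. The \emph{incompatibility graph} $G$ joins $a\in A$ to $b\in B$, written $a\sim b$, when they are incompatible. It has no isolated vertices. It can be dense, as the clusters $\{1,\dots,i\}$ and $\{j,\dots,n\}$ of two caterpillars show. Put
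\[
w_a=\abs{a}_{T_1}^2\quad(a\in A),\qquad w_b=\abs{b}_{T_2}^2\quad(b\in B).
\]
For any vector $z$ we write $z(S)=\sum_{v\in S}z_v$, and we let $\norm{S}=\sqrt{w(S)}$ and $r^+=\max(r,0)$.

An \emph{assignment} gives each edge $ab$ of $G$ a value $\varphi_{ab}\ge0$, with $\sum_a\varphi_{ab}=w_b$ for all $b\in B$. Its \emph{loads} are $y_a=\sum_b\varphi_{ab}$. Let $\varphi^*$ be an assignment minimizing
\[
Q(y)=\sum_{a\in A}\frac{y_a^2}{w_a}.
\]
Its load vector $y^*$ is unique, since $Q$ is strictly convex. It is a lexicographically optimal base in the sense of Fujishige \cite{Fuj}. Define the \emph{levels}
\[
x_a=y^*_a/w_a\quad(a\in A),\qquad x_b=\min\{x_a:a\sim b\}\quad(b\in B).
\]
If $\varphi^*_{ab}>0$ then $x_a=x_b$, for otherwise shifting a little of $\varphi^*_{ab}$ to a neighbour of $b$ of lower level would decrease $Q$. All levels are positive: if $x_a=0$, a neighbour $b$ of $a$ would send its positive weight to vertices with no load.

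\begin{defn}
Let $\xi_1>\dots>\xi_k$ be the distinct levels, and let $A_i\subseteq A$ and $B_i\subseteq B$ be the splits of level $\xi_i$. The sequence $(A_1,B_1),\dots,(A_k,B_k)$ is the \emph{support}.
\end{defn}

Since $\varphi^*$ is positive only between splits of equal level, $\xi_i=w(B_i)/w(A_i)$. The following theorem restates the description of geodesics in \cite{Owen,OP}. We include a short proof of this form of it.

\begin{thm}\label{th:geodesic}
The geodesic $\gamma:[0,1]\to\T_n$ from $T_1$ to $T_2$ changes the lengths in $C$ linearly, and for $a\in A_i$ and $b\in B_i$ it satisfies
\[
\frac{\abs{a}_{\gamma(s)}}{\abs{a}_{T_1}}=\frac{\bigl((1-s)\norm{A_i}-s\norm{B_i}\bigr)^+}{\norm{A_i}},\qquad
\frac{\abs{b}_{\gamma(s)}}{\abs{b}_{T_2}}=\frac{\bigl(s\norm{B_i}-(1-s)\norm{A_i}\bigr)^+}{\norm{B_i}}.
\]
It uses no other splits, and
\begin{equation}\label{eq:dist}
d(T_1,T_2)^2=\sum_{i=1}^k\bigl(\norm{A_i}+\norm{B_i}\bigr)^2+\sum_{e\in C}\bigl(\abs{e}_{T_1}-\abs{e}_{T_2}\bigr)^2 .
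\end{equation}
\end{thm}
\begin{proof}
In $\gamma(s)$, a split $a\in A$ is present when $s/(1-s)<x_a^{-1/2}$, and a split $b\in B$ is present when $s/(1-s)>x_b^{-1/2}$. If $a\sim b$ then $x_a\ge x_b$, so they are never present together. Thus $\gamma$ is a path in $\T_n$. Its squared speed is the right side of \eqref{eq:dist}, except at finitely many times.

For the lower bound, map $\T_n$ to Euclidean space by the map $\Psi$ with one coordinate $\abs{e}_T$ for each $e\in C$, and one coordinate
\[
\sqrt{\varphi^*_{ab}/y^*_a}\;\abs{a}_T-\sqrt{\varphi^*_{ab}/w_b}\;\abs{b}_T
\]
for each edge $ab$ of $G$. On any orthant, one of these two terms vanishes identically. Moreover, the squared coefficients of any one split sum to $1$. Hence $\Psi$ does not increase distances within an orthant, and so does not increase the length of any path. The $ab$ coordinate of $\Psi(T_1)-\Psi(T_2)$ is $\sqrt{\varphi^*_{ab}}\,(x_b^{-1/2}+1)$. Summing the squares of these over the edges with $b\in B_i$ gives $w(B_i)(\xi_i^{-1/2}+1)^2=(\norm{A_i}+\norm{B_i})^2$. So no path is shorter than $\gamma$.
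\end{proof}

\subsection{The Essential Problem}
Once the support is known, Theorem~\ref{th:geodesic} gives the distance, or any point of the geodesic, in $O(n)$ arithmetic operations and square roots. It therefore remains to solve the following problem.

\begin{prob}\label{prob}
Given $T_1$ and $T_2$, each as a linked tree of size $O(n)$, find the support.
\end{prob}

We count arithmetic operations and comparisons at unit cost. When the squared lengths are integers at most $U$, where $U\ge 2$, our algorithms for Problem~\ref{prob} use only integers of $O(\log(nU))$ bits and their ratios. For $U=n^{O(1)}$, the count is thus ordinary running time on a word RAM.

\section{Combinatorics of Incompatible Splits}
In this section we compress the graph $G$. Two clusters are incompatible when they intersect and two containments both fail. We define a depth for which one of these containments always fails automatically, and show that the remaining condition satisfies a recurrence along the trees.

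\subsection{The Depth of a Cluster}
Let $\V_i$ be the set of vertices of $T_i$ other than $0$. We identify each vertex with the set of leaves below it, so $\V_i$ consists of $\Sigma_i$, the singletons, and $X$. We regard $\V_1$ and $\V_2$ as disjoint, even if a set occurs in both. Partially order their union by letting $u\prec v$ if $u\subsetneq v$, or if $u\in\V_1$ and $v\in\V_2$ are equal as sets. The greatest element $\rho$ is the copy of $X$ in $\V_2$. Two vertices are compatible exactly when they are disjoint or comparable.

For $u\ne\rho$, the vertices $v\succ u$ of the other tree form a non-empty chain. Let $\pi(u)$ be the least of them.

\begin{defn}
The \emph{depth} is defined by $\delta(\rho)=0$ and $\delta(u)=\delta(\pi(u))+1$.
\end{defn}

Depths are odd on $\V_1$ and even on $\V_2$, so of two vertices in different trees, one is strictly deeper.

\begin{lem}\label{lem:monotone}
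If $u\prec v$, then $\delta(u)\ge\delta(v)$.
\end{lem}
\begin{proof}
Use downward induction on $u$. We may assume $v\ne\rho$. If $v$ is in the other tree, then $\pi(u)\preceq v$, so $\delta(u)>\delta(\pi(u))\ge\delta(v)$. If $v$ is in the same tree, then $\pi(u)\preceq\pi(v)$, so $\delta(\pi(u))\ge\delta(\pi(v))$.
\end{proof}

For $u\neq\rho$, let $I(u)$ be the set of vertices $v$ of the other tree that are incompatible with $u$ and have $\delta(v)<\delta(u)$. Each incompatible pair is recorded in exactly one of these sets.

\begin{lem}\label{lem:onesided}
$I(u)$ consists of the vertices $v$ of the other tree such that
\[
v\cap u\ne\varnothing,\qquad v\prec\pi(u),\qquad \delta(v)=\delta(u)-1 .
\]
\end{lem}
\begin{proof}
Let $v$ be a vertex of the other tree that meets $u$ and has $\delta(v)<\delta(u)$. Lemma~\ref{lem:monotone} rules out $v\prec u$. So $v$ is incompatible with $u$ exactly when $u\prec v$ fails, that is, when $\pi(u)\preceq v$ fails. The vertices $v$ and $\pi(u)$ intersect and lie in one tree, so they are comparable, and the condition becomes $v\prec\pi(u)$. In that case Lemma~\ref{lem:monotone} gives $\delta(v)\ge\delta(\pi(u))=\delta(u)-1$.
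\end{proof}

Let $c$ be a child of $u\ne\rho$ in its own tree, so that $\pi(c)\preceq\pi(u)$. Define the following set of vertices of the other tree:
\[
P(c)=\{v:\ \pi(c)\preceq v\prec\pi(u),\ \delta(v)=\delta(u)-1\}.
\]
Let $v_c$ be the lowest vertex of depth $\delta(u)-1$ on the path from $\pi(c)$ up to $\pi(u)$. By Lemma~\ref{lem:monotone}, $P(c)$ is the path from $v_c$ up to $\pi(u)$, with $\pi(u)$ omitted. It may be empty.

\begin{lem}\label{lem:recurrence}
For every $u\ne\rho$, with $c$ ranging over the children of $u$,
\[
I(u)=\bigcup_{c}P(c)\ \cup\bigcup_{c\,:\,\delta(c)=\delta(u)}I(c).
\]
\end{lem}
\begin{proof}
If $u$ is a leaf, both sides are empty. Otherwise, each vertex on the right meets a child of $u$, lies strictly below $\pi(u)$, and has depth $\delta(u)-1$. So it is in $I(u)$ by Lemma~\ref{lem:onesided}.

Conversely, let $v\in I(u)$, and let $c$ be a child of $u$ that meets $v$. Then $\delta(v)<\delta(u)\le\delta(c)$. If $v$ is incompatible with $c$, then $v\in I(c)$, and Lemma~\ref{lem:onesided} gives $\delta(c)=\delta(v)+1=\delta(u)$. If not, then $v$ and $c$ are comparable, and Lemma~\ref{lem:monotone} forces $c\prec v$. Hence $\pi(c)\preceq v$, and $v\in P(c)$.
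\end{proof}

\subsection{Incompatibility Networks}
\begin{defn}
An \emph{incompatibility network} for $T_1$ and $T_2$ is an acyclic directed graph $N=(V,E)$ with $A\cup B\subseteq V$, with no arc entering $B$ or leaving $A$, in which $b\in B$ has a directed path to $a\in A$ if and only if $a\sim b$.
\end{defn}

To represent the paths $P(c)$, we use a result of Chazelle \cite{Chaz} and of Alon and Schieber \cite{AS}.

\begin{thm}[\cite{Chaz,AS}]\label{th:paths}
Let the edges of a tree with $O(n)$ vertices be labelled by elements of a commutative semigroup. In $O(n)$ time and semigroup additions, one can build a table such that the sum of the labels on any path is a sum of $O(\alpha(n))$ table entries, which can be located in $O(\alpha(n))$ time.
\end{thm}

\begin{thm}\label{th:network}
In $O(n\alpha(n))$ time, one can find $A$, $B$ and $C$, and construct an incompatibility network with $O(n)$ vertices and $O(n\alpha(n))$ arcs. In this network, at most $2n$ directed paths join any $b\in B$ to any $a\in A$.
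\end{thm}
\begin{proof}
For each vertex $u$, find the lowest common ancestor in the other tree of the leaves of $u$. Working from the leaves up, this takes $O(n)$ lowest common ancestor queries, and so $O(n)$ time \cite{HT}. Comparing cluster sizes identifies the common clusters. The vertex $\pi(u)$ is this ancestor, unless $u\in\V_2$ equals it as a set, in which case $\pi(u)$ is its parent. We thus obtain $\pi$ and $\delta$ in $O(n)$ time. To find the vertices $v_c$, traverse each tree depth first. Maintain an array whose $j$-th entry is the lowest vertex with $\delta=j$ on the path from the top of the tree to the current vertex, and read off $v_c$ on arriving at $\pi(c)$. This also takes $O(n)$ time.

Label each edge of $T_1$ by its lower endpoint, regarded as a generator of a free commutative semigroup, and apply Theorem~\ref{th:paths}. Form a directed graph with a \emph{terminal} for each generator, and with a vertex for each addition performed, having arcs to its two summands. For each $u\in\V_2\bs\{\rho\}$ add a vertex $u^\circ$. For each child $c$ of $u$, give $u^\circ$ arcs to the $O(\alpha(n))$ table entries whose sum represents $P(c)$, and also an arc to $c^\circ$ if $\delta(c)=\delta(u)$. Call the resulting acyclic graph $N_2$. By Lemma~\ref{lem:recurrence} and induction, the terminals reachable from $u^\circ$ are exactly those of $I(u)$. The entries representing $P(c)$ contain each generator at most once in total. Hence $u^\circ$ has at most one path to a given terminal for each descendant $c$ of $u$, and so at most $2n$ in all.

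Construct $N_1$ in the same way with the two trees exchanged, keeping the same $\pi$ and $\delta$, and then reverse all its arcs. Take the disjoint union of $N_1$ and $N_2$. For each $b\in\Sigma_2$, add a new vertex with arcs to $b^\circ$ in $N_2$ and to the terminal $b$ in $N_1$. For each $a\in\Sigma_1$, add a new vertex with arcs from the terminal $a$ in $N_2$ and from $a^\circ$ in $N_1$. Then $b$ reaches $a$ through $N_2$ exactly when $a\in I(b)$, and through $N_1$ exactly when $b\in I(a)$. One of these holds if $a$ and $b$ are incompatible, and neither holds otherwise. Finally, use two graph searches to delete all vertices that are not on a path between two of the new vertices. The new vertices that remain are $A\cup B$.
\end{proof}

\begin{rem}
Theorem~\ref{th:paths} may be replaced by the elementary table of all sums of $2^i$ consecutive edges leading towards the root. The network then has size $O(n\log n)$, which suffices for every $n^{1+o(1)}$ bound below.
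\end{rem}

The factor $\alpha(n)$ cannot be removed from Theorem~\ref{th:network}.

\begin{prop}\label{prop:lower}
There are pairs of trees in $\T_n$ for which every incompatibility network has $\Omega(n\alpha(n))$ arcs.
\end{prop}
\begin{proof}
Chazelle and Rosenberg \cite{CR} showed that there are $m$ intervals $[l_j,r_j]\subseteq\{1,\dots,m\}$ such that computing the $m$ corresponding sums of $m$ variables takes $\Omega(m\alpha(m))$ additions in any faithful semigroup. The semigroup $(\{0,1\},\vee)$ is faithful; see \cite[Section 4.1]{KMMP}. Let $m=\lfloor (n-2)/3\rfloor$, and name $3m+1$ of the leaves $z_0,\dots,z_m$ and $j',j''$ for $1\le j\le m$. For $1\le i,j\le m$, give $T_1$ and $T_2$ the respective clusters
\[
a_i=\{z_0,\dots,z_i\}\cup\{j':l_j\le i\}\cup\{j'':r_j<i\},\qquad b_j=\{j',j''\}.
\]
Then $a_i\sim b_j$ exactly when $l_j\le i\le r_j$. In an incompatibility network, place the $i$-th variable at $a_i$, and let every other vertex compute the disjunction of those of its successors that reach $A$. This computes the $j$-th interval sum at $b_j$, using at most $\abs{E}$ additions.
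\end{proof}

\section{Geodesics and Flows}
Let $N=(V,E)$ be the network of Theorem~\ref{th:network}. This section shows how one minimum cut in $N$ divides Problem~\ref{prob} into independent parts, and how a solution at one precision constrains the solution at the next.

Given \emph{supplies} $\sigma\in\R^V$ and a function $f:E\to\R_{\ge0}$, the \emph{excess} at $v$ is $\sigma_v$, plus the total of $f$ on arcs entering $v$, minus the total on arcs leaving $v$. We call $f$ a \emph{$\sigma$-flow} if the excess vanishes outside $A$, and then the excesses $y_a$ on $A$ are its \emph{loads}. The \emph{residual graph} $N_f$ consists of the arcs of $N$ and the reverses of the arcs with $f>0$. Augmenting along a path from $a$ to $a'$ in $N_f$ moves load from $a$ to $a'$.

Let $\sigma^*$ equal $w$ on $B$ and $0$ elsewhere. By path decomposition, $\sigma^*$-flows and assignments have the same load vectors. Fix a $\sigma^*$-flow $f^*$ with loads $y^*$. Since $y^*$ minimizes $Q$,
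\begin{equation}\label{eq:opt}
N_{f^*}\text{ has no path from $a$ to $a'$ with }x_a>x_{a'}.
\end{equation}
To find the support, it is enough to find $A_1,\dots,A_k$. Indeed, $b$ belongs to $B_i$ for the largest $i$ such that $b$ reaches $A_i$, and one pass through $N$ computes this index for all $b$.

\subsection{Splitting at a Threshold}
A set $S\subseteq V$ is \emph{closed} if no arc leaves it. Given vertex weights, a closed set of maximum weight is the source side of a minimum cut \cite{Picard}: join a source to the vertices of positive weight, join those of negative weight to a sink, use the absolute weights as capacities, and give the arcs of $N$ a capacity exceeding their total. The next lemma is the principle behind decomposition algorithms such as that of \cite{Fuj}.

\begin{lem}\label{lem:threshold}
Let $f$ be a $\sigma$-flow with loads $y$, and let $t\in\R^A$. Suppose $N_f$ has no path from a vertex $a$ with $y_a>t_a$ to a vertex $a'$ with $y_{a'}<t_{a'}$. Then the maximum of $\sigma(S)-t(S\cap A)$ over closed sets $S$ is $\sum_a(y_a-t_a)^+$. For every maximizer $S$, we have $y\ge t$ on $A\cap S$, $y\le t$ on $A\bs S$, and $f=0$ on all arcs between $S$ and $V\bs S$.
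\end{lem}
\begin{proof}
Summing the excesses over a closed set $S$ gives
\[
\sigma(S)-t(S\cap A)=\sum_{a\in S\cap A}(y_a-t_a)-\sum_{e\text{ entering }S}f_e\le\sum_{a\in A}(y_a-t_a)^+ .
\]
Equality holds exactly when $S$ has the three stated properties. The set of vertices reachable in $N_f$ from $\{a:y_a>t_a\}$ is closed and has these properties.
\end{proof}

Call $Y\subseteq V$ a \emph{part} for $f$ if $f$ vanishes on all arcs between $Y$ and $V\bs Y$. Then $y(Y\cap A)=\sigma(Y)$, and $f$ restricts to a flow with the same loads on the induced subgraph $N[Y]$. Lemma~\ref{lem:threshold} applies equally in $N[Y]$, where it divides $Y$ into two parts. Carrying this out does not require knowing $f$. Disjoint parts can be divided simultaneously, by one minimum cut computation on the disjoint union of their induced subgraphs.

\subsection{Integer Flows}
We now approximate $y^*$ one bit at a time. Scaling with a proximity bound is a standard method for convex flow problems \cite{Minoux,HS}, and we prove the bound needed here directly. Assume that the weights are integers, and put $W=w(A)+w(B)$ and $R=\abs{A}+\abs{B}$. For any integer $j$, let $\sigma^j=\lfloor2^j\sigma^*\rfloor$. Then $\sigma^{j+1}-2\sigma^j$ is $0$ or $1$ on $B$, and $0$ elsewhere.

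Number the elements of $A$. An integer $\sigma^j$-flow is \emph{optimal} if it minimizes $Q(y)$ among integer $\sigma^j$-flows and, subject to this, minimizes the sum of the loads weighted by these numbers. For an integer $q$, call the pair $(a,q)$ a \emph{unit}. Its \emph{cost} is $(2q-1)/w_a$, the increase in $Q$ when $y_a$ rises from $q-1$ to $q$. Order the units by cost, breaking ties by the number of $a$. Augmenting by one unit shows that, for an optimal $f$,
\begin{equation}\label{eq:units}
\text{if $N_f$ has a path from $a$ to $a'$, then $(a,y_a)$ precedes $(a',y_{a'}+1)$.}
\end{equation}

\begin{lem}\label{lem:proximity}
Let $f$ be an optimal $\sigma^j$-flow with loads $y$, and let $y'$ be the loads of an optimal $\sigma^{j+1}$-flow. Then $\abs{y'_a-2y_a}\le R$ for all $a$, and some optimal $\sigma^{j+1}$-flow $f'$ with loads $y'$ satisfies $\abs{f'_e-2f_e}\le R$ for all $e$.
\end{lem}
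\begin{proof}
Take any optimal $f'$ with loads $y'$. Decompose $f'-2f$ into paths and cycles of value one, which traverse an arc forwards only if $f'>2f$ there, and backwards only if $f'<2f$. Subtracting the cycles from $f'$ preserves its loads and its non-negativity, so assume there are none. At most $\abs{B}$ paths start in $B$. The others go from some $a$ with $y'_a<2y_a$ to some $a'$ with $y'_{a'}>2y_{a'}$. Exactly $\abs{y'_a-2y_a}$ paths have an end at any given $a\in A$.

A path from $a$ to $a'$ lies in $N_f$, and its reverse lies in $N_{f'}$. So \eqref{eq:units} gives
\[
\frac{2y_a-1}{w_a}\le\frac{2y_{a'}+1}{w_{a'}},\qquad\frac{2y'_{a'}-1}{w_{a'}}\le\frac{2y'_a+1}{w_a}.
\]
If both $y'_a\le2y_a-2$ and $y'_{a'}\ge2y_{a'}+2$, the second inequality yields $(4y_{a'}+3)/w_{a'}\le(4y_a-3)/w_a$, which contradicts twice the first. Therefore each such path has an end in $A$ that is an end of no other path. There are thus at most $\abs{A}$ such paths, and at most $R$ paths altogether.
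\end{proof}

\begin{cor}\label{cor:converge}
If $y^j$ is the load vector of an optimal $\sigma^j$-flow, then $\abs{2^{-j}y^j_a-y^*_a}\le2^{-j}R$ for all $a$.
\end{cor}
\begin{proof}
Choose such a vector $y^i$ for every $i>j$. By Lemma~\ref{lem:proximity}, the vectors $2^{-i}y^i$ converge to some $z$, with $\abs{2^{-j}y^j_a-z_a}\le2^{-j}R$. For $i\ge0$, the vector $2^{-i}y^i$ minimizes $Q$ over the assignments whose values are multiples of $2^{-i}$. As $i$ grows, such assignments come arbitrarily close to $\varphi^*$. So $z$ is the load vector of an assignment and $Q(z)\le Q(y^*)$, whence $z=y^*$.
\end{proof}

\section{Algorithms}
Each algorithm in this section starts by constructing $N$. The first two assume that the squared lengths are integers at most $U$, so that $W\le 2nU$. The levels then lie in $[0,W]$ and are fractions with denominators at most $W$. Hence distinct levels differ by at least $W^{-2}$.

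\subsection{\Bisect: a Reduction to Minimum Cuts}
Bisection on the parameter is a known way to solve parametric cut problems; see \cite{Axiotis}. In our setting it takes the following form.

\medskip\noindent\Bisect\\
\emph{Input}: The network $N$ and integer weights $w$.\\
\emph{Output}: The support.\\
\emph{Algorithm}: Begin with the single part $V$, labelled by the interval $[0,W]$. In each round, do the following for every part $Y$. Let $\lambda$ be the midpoint of its interval, and find a closed set $S$ in $N[Y]$ maximizing $w(S\cap B)-\lambda w(S\cap A)$. Replace $Y$ by $S$ and $Y\bs S$, labelled by the upper and lower closed halves of the interval, and discard empty parts. After $\lfloor3\log_2W\rfloor+1$ rounds, give each $a\in A\cap Y$ the level $w(Y\cap B)/w(Y\cap A)$, and sort the levels.

\begin{thm}\label{th:bisect}
\Bisect{} finds the support using $O(\log(nU))$ minimum $s$--$t$ cut computations, on graphs with $O(n\alpha(n))$ arcs and integer capacities $(nU)^{O(1)}$, and $O(n\alpha(n)\log(nU))$ further operations.
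\end{thm}
\begin{proof}
By \eqref{eq:opt}, Lemma~\ref{lem:threshold} applies to $f^*$ with $t_a=\lambda w_a$. By induction, each $Y$ is a part for $f^*$, and its interval contains $x_a$ for all $a\in A\cap Y$. The final intervals are shorter than $W^{-2}$, so these levels are then all equal. Their value is determined by $y^*(Y\cap A)=w(Y\cap B)$. Each round needs one cut computation, and multiplying by a power of two that is $O(W^3)$ makes all its weights integers.
\end{proof}

\subsection{\Scale: an Almost Linear Algorithm}
Since the capacities in \Bisect{} have $O(\log(nU))$ bits, its running time contains $\log^2U$. We remove one logarithm by keeping all capacities polynomial in $n$. We use the theorem of van den Brand et al.\ \cite{Brand}, which derandomizes that of Chen et al.\ \cite{Chen}: a maximum flow and a minimum cut in a directed graph with $m$ arcs and integer capacities $m^{O(1)}$ can be found deterministically in $m^{1+o(1)}$ time.

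\begin{lem}\label{lem:phase}
From an optimal $\sigma^j$-flow $f$, one can compute an optimal $\sigma^{j+1}$-flow using $O(\log n)$ maximum flow computations, on graphs with $O(n\alpha(n))$ arcs and integer capacities $n^{O(1)}$, and $O(n\log^2n)$ further operations.
\end{lem}
\begin{proof}
Let $y$, $f'$ and $y'$ be as in Lemma~\ref{lem:proximity}. We first set aside the large flow values. Put $f^0=(2f-R)^+$, and let $\tau_v$ be the excess of $f^0$ at $v$ for the supplies $\sigma^{j+1}$. Then $g=f'-f^0$ is a $\tau$-flow with loads $y'$. Since $N_g\subseteq N_{f'}$, it satisfies \eqref{eq:units}. Since $\abs{f^0-2f}\le R$ on every arc,
\begin{equation}\label{eq:small}
\abs{\tau_v}\le1+R\abs{E}\quad(v\notin A),\qquad\abs{\tau_a-2y_a}\le R\abs{E}\quad(a\in A).
\end{equation}

Next we determine $y'$. We maintain a partition of $V$ into parts for $g$, and integer bounds $l_a\le y'_a\le h_a$. Initially $V$ is the only part, $l_a=2y_a-R$, and $h_a=2y_a+R$. Call the unit $(a,q)$ \emph{undecided} if $l_a<q\le h_a$. In a part $Y$ with $K\ge2$ undecided units, call the first $\lceil K/2\rceil$ of them \emph{cheap} and the rest \emph{dear}. For $a\in A\cap Y$, let $t_a$ be $l_a$ plus the number of cheap units at $a$.

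If $y'_a>t_a$ then $(a,y'_a)$ is dear, and if $y'_{a'}<t_{a'}$ then $(a',y'_{a'}+1)$ is cheap. By \eqref{eq:units}, the hypothesis of Lemma~\ref{lem:threshold} holds for $g$ in $N[Y]$. Find a closed set $S$ in $N[Y]$ maximizing $\tau(S)-t(S\cap A)$. Replace $Y$ by $S$ and $Y\bs S$, set $l_a=t_a$ on $S$, and set $h_a=t_a$ on $Y\bs S$. Only dear units remain undecided in $S$, and only cheap ones in $Y\bs S$. So each new part has at most $\lceil K/2\rceil$ undecided units.

There are initially $2R\abs{A}=O(n^2)$ undecided units. After $O(\log n)$ rounds, each part has at most one, and the equation $y'(Y\cap A)=\tau(Y)$ then determines all its loads. In each round, the vertex weights are $n^{O(1)}$ by \eqref{eq:small} and the bound $\abs{t_a-2y_a}\le R$. The undecided units at each $a$ form a sorted list with constant time access. The median of $p$ such lists, each of length $O(n)$, can be found in $O(p\log n)$ operations \cite{FJ}, and each $t_a$ then follows by binary search. So a round costs one cut computation and $O(n\log n)$ further operations.

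Finally, one more maximum flow computation gives an integer $\tau$-flow $\tilde g$ with loads $y'$. One exists because $g$ does, and the net supplies $\tau_v$ $(v\notin A)$ and $\tau_a-y'_a$ are $n^{O(1)}$. Then $f^0+\tilde g$ is an integer $\sigma^{j+1}$-flow with loads $y'$, and so it is optimal.
\end{proof}

\noindent\Scale\\
\emph{Input}: The network $N$ and integer weights $w$.\\
\emph{Output}: The support.\\
\emph{Algorithm}: Start at $j=-\lceil\log_2W\rceil$, where $\sigma^j=0$ and the zero flow is optimal. Apply Lemma~\ref{lem:phase} repeatedly until $j=\lceil\log_2(8RW^2)\rceil$, and let $y$ be the final loads. Sort $A$ by decreasing $2^{-j}y_a/w_a$, and cut the list wherever consecutive values differ by more than $W^{-2}/2$. The pieces are $A_1,\dots,A_k$.

\begin{thm}\label{th:main}
Let $T_1,T_2\in\T_n$ have squared edge lengths that are integers at most $U$. Then the geodesic between them can be computed exactly and deterministically in $n^{1+o(1)}\log U$ operations.
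\end{thm}
\begin{proof}
By Corollary~\ref{cor:converge}, each sorted value is within $W^{-2}/8$ of the corresponding level. As distinct levels differ by at least $W^{-2}$, \Scale{} finds the sets $A_i$ correctly, and hence the support. It applies Lemma~\ref{lem:phase} $O(\log(nU))$ times, and each application takes $n^{1+o(1)}$ operations by \cite{Brand}.
\end{proof}

\subsection{Real Edge Lengths}
\begin{thm}\label{th:real}
For trees with arbitrary real edge lengths, the geodesic can be computed exactly in $O(n^2\alpha(n)\log n)$ operations. For $0<\varepsilon\le1/2$, the geodesic distance can be computed to relative error $\varepsilon$ in $n^{1+o(1)}\log(1/\varepsilon)$ operations.
\end{thm}
\begin{proof}
Add to $N$ a source with an arc of capacity $\mu w_b$ to each $b\in B$, and a sink with an arc of capacity $w_a$ from each $a\in A$. Give the arcs of $N$ capacity $2w(A)$, so that no minimum cut contains one. For $\mu>0$, apply Lemma~\ref{lem:threshold} to $f^*$ with $t_a=w_a/\mu$. It shows that the minimum cut capacity is
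\[
\mu w(B)-\sum_{a\in A}(\mu y_a^*-w_a)^+ ,
\]
whose breakpoints are the numbers $1/\xi_i$. It also shows that for $\mu$ strictly between $1/\xi_i$ and $1/\xi_{i+1}$, the source side of a minimum cut meets $A$ in $A_1\cup\dots\cup A_i$. When the source capacities are increasing linear functions of a parameter and the other capacities are constant, the algorithms of Gallo, Grigoriadis, and Tarjan \cite{GGT} find all breakpoints, and find minimum cuts at any $O(\abs{V})$ increasing parameter values, in $O(\abs{V}\abs{E}\log\abs{V})$ operations. Theorem~\ref{th:network} now gives the first claim.

For the second, let $L$ be the greatest length of a split in $A\cup B$. Then $d(T_1,T_2)\ge L$ by \eqref{eq:dist}. Round the lengths in $A\cup B$ up to multiples of $\theta=\varepsilon L/(2n)$, by binary search. Each tree moves at most $\theta\sqrt n$ within its orthant, so the distance changes by at most $\varepsilon L$. In units of $\theta$, the rounded lengths are integers of size $O(n/\varepsilon)$. The lengths in $C$ do not affect the support, so Theorem~\ref{th:main} applies.
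\end{proof}

\subsection{\Balance: an Approximation without Flow Algorithms}
The algorithm of \cite{Brand} is intricate. When modest accuracy suffices, it can be replaced by Sinkhorn's matrix scaling iteration. The limit of this iteration is known to reveal the decomposition of a bipartite graph into levels \cite{HHS}, and our analysis uses the telescoping of relative entropies from \cite{CT}. The network is what makes each step fast.

Let $M_{ab}$ be the number of directed paths from $b$ to $a$ in $N$. Then $1\le M_{ab}\le2n$ if $a\sim b$, and $M_{ab}=0$ otherwise. One pass through $N$ multiplies a vector by the matrix $M$ or its transpose. Put $F(y)=\sum_a\sqrt{w_ay_a}$. Since $F(y^*)=\sum_i\norm{A_i}\norm{B_i}$, equation \eqref{eq:dist} reads
\begin{equation}\label{eq:F}
d(T_1,T_2)^2=w(A)+w(B)+2F(y^*)+\sum_{e\in C}\bigl(\abs{e}_{T_1}-\abs{e}_{T_2}\bigr)^2 .
\end{equation}

\noindent\Balance\\
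\emph{Input}: The two trees, the network $N$, and $0<\varepsilon<1$.\\
\emph{Output}: An estimate $\tilde d$ of the distance.\\
\emph{Algorithm}: Let $J=\lceil\varepsilon^{-2}\ln(2n^2)\rceil$ and $u^0_a=1$ for all $a\in A$. For $r=0,\dots,J-1$, compute
\[
y^r_a=u^r_a\sum_bM_{ab}\frac{w_b}{\sum_{a'}M_{a'b}u^r_{a'}},\qquad u^{r+1}_a=\frac{u^r_aw_a}{y^r_a}.
\]
Obtain $\tilde d^{\,2}$ from \eqref{eq:F} by replacing $F(y^*)$ with $\max_rF(y^r)$.

\begin{thm}\label{th:approx}
For arbitrary real edge lengths, \Balance{} uses $O(\varepsilon^{-2}n\alpha(n)\log n)$ arithmetic operations and square roots, and $(1-\varepsilon)d(T_1,T_2)\le\tilde d\le d(T_1,T_2)$.
\end{thm}
\begin{proof}
Each step makes two passes through $N$. The vector $y^r$ is the load vector of the assignment $\varphi^r_{ab}=w_bM_{ab}u^r_a/\sum_{a'}M_{a'b}u^r_{a'}$. Since $x_a\ge x_b$ whenever $a\sim b$,
\[
2F(y^r)\le\sum_aw_a\sqrt{x_a}+\sum_a\frac{y^r_a}{\sqrt{x_a}}\le\sum_aw_a\sqrt{x_a}+\sum_b\frac{w_b}{\sqrt{x_b}}=2F(y^*).
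\]
This proves the upper bound.

Let $D_r=\sum_{ab}\varphi^*_{ab}\ln(\varphi^*_{ab}/\varphi^r_{ab})$. Then $D_r\ge0$, because the two assignments have the same total, and $D_0\le w(B)\ln(2n^2)$. We have $\varphi^{r+1}_{ab}=\varphi^r_{ab}w_a/(y^r_as_b)$, where $s_b=w_b^{-1}\sum_a\varphi^r_{ab}w_a/y^r_a$. Using $w_a=y_a^*/x_a$ and $\sum_ay^*_a\ln x_a=\sum_bw_b\ln x_b$, we get
\[
D_r-D_{r+1}=\sum_ay^*_a\ln\frac{y^*_a}{y^r_a}-\sum_bw_b\ln(x_bs_b).
\]
By $\ln z\le z-1$ and $x_b\le x_a$, the last sum is at most
\[
\sum_{ab}\frac{\varphi^r_{ab}\,x_aw_a}{y^r_a}-w(B)=y^*(A)-w(B)=0.
\]
Applying $\ln z\le z-1$ to $z=\sqrt{y^r_a/y^*_a}$, and using $y^r(A)=y^*(A)$, shows that the first sum is at least $\sum_a(\sqrt{y_a^*}-\sqrt{y^r_a})^2$. Summing over $r$, we find some $r<J$ for which this quantity is at most $D_0/J\le\varepsilon^2w(B)$. By the Cauchy--Schwarz inequality,
\[
2F(y^*)-2F(y^r)\le2\varepsilon\sqrt{w(A)w(B)}\le\varepsilon\, d(T_1,T_2)^2 .
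\]
Thus $\tilde d^{\,2}\ge(1-\varepsilon)d(T_1,T_2)^2$.
\end{proof}

\section{From Minimum Cuts to Geodesics}
We now reverse Theorem~\ref{th:bisect}. We encode a cut problem as a bipartite graph, as in the selection problems of \cite{Picard}, and then encode that graph by splits, in the spirit of Day and Sankoff \cite{DS}.

\begin{thm}\label{th:converse}
Let $D$ be a directed graph with $m$ arcs and positive integer capacities, in which the source $s$ can reach the sink $t\neq s$. Let $\Phi$ be a positive integer. In $O(m)$ operations, one can construct trees $T_1$ and $T_2$ with $O(m)$ leaves, and an integer $\Lambda$ no greater than $\Phi$ plus the total capacity, such that all squared edge lengths are integers at most $\Lambda$ and:
\begin{enumerate}
\item if $\Phi$ exceeds the total capacity, a minimum $s$--$t$ cut can be read from the support in $O(m)$ operations;
\item $d(T_1,T_2)^2=4\Lambda$ if $D$ has a flow of value $\Phi$, and $d(T_1,T_2)^2\le4\Lambda-1/(4\Lambda)$ otherwise.
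\end{enumerate}
\end{thm}
\begin{proof}
Delete all loops, and all vertices that cannot reach $t$, which may be placed on the source side of the cut. Let $\Lambda$ be $\Phi$ plus the remaining capacity. Form a weighted bipartite graph $H$ with sides $A$ and $B$ as follows. Let $A$ be the vertices of $D$. The weight of a vertex is the total capacity leaving it, increased by $\Phi$ in the case of $t$. Let $B$ contain each arc of $D$, weighted by its capacity and adjacent to its two ends, and one more element of weight $\Phi$ adjacent only to $s$. All weights are positive, $H$ has no isolated vertices, and $w(A)=w(B)=\Lambda$.

Take as leaves the vertices and the edges of $H$. To each vertex $v$ of $H$, associate the cluster consisting of $v$ and the edges at $v$, with squared length $w_v$. Clusters from the same side are disjoint, so the two sides define trees $T_1$ and $T_2$. Clusters from opposite sides are never nested, and they intersect exactly when the vertices are adjacent. So the incompatibility graph is $H$, and $C$ is empty.

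For $Z\subseteq A$, let $\beta(Z)$ be the weight of the elements of $B$ with all their neighbours in $Z$, minus $w(Z)$. Writing $[\,\cdot\,]$ for an indicator,
\[
\beta(Z)=\Phi\,[s\in Z]-\Phi\,[t\in Z]-(\text{capacity of the arcs leaving }Z).
\]
Hence $\max\beta=(\Phi-\kappa)^+$, where $\kappa$ is the minimum cut capacity. If $\Phi>\kappa$, the maximizers are the source sides of the minimum cuts. On the other hand,
\[
\beta(Z)\le\sum_{a\in Z}(y_a^*-w_a)\le\sum_{a\in A}(y^*_a-w_a)^+ ,
\]
with equality when $Z$ is the union of the $A_i$ with $\xi_i>1$. This proves the first claim.

It also shows that $\kappa\ge\Phi$ exactly when no level exceeds $1$. Since $y^*(A)=w(A)$, this means that $w(A_i)=w(B_i)$ for every $i$. By \eqref{eq:dist},
\[
4\Lambda-d(T_1,T_2)^2=\sum_{i=1}^k\bigl(\norm{A_i}-\norm{B_i}\bigr)^2=\sum_{i=1}^k\frac{(w(A_i)-w(B_i))^2}{(\norm{A_i}+\norm{B_i})^2},
\]
and any non-zero term is at least $1/(4\Lambda)$.
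\end{proof}

\begin{rem}
The gap in the second claim survives changing every length by a sufficiently small $\Lambda^{-O(1)}$. We may therefore resolve the trees with short edges, round the lengths, and rescale. So deciding whether a flow of a given value exists also reduces to finding $O(\log\Lambda)$ bits of the distance between two binary trees with integer lengths $\Lambda^{O(1)}$.
\end{rem}

Theorems~\ref{th:bisect} and~\ref{th:converse} together give the following equivalence.

\begin{cor}
For polynomially bounded integer squared lengths and capacities, Problem~\ref{prob} can be solved in $n(\log n)^{O(1)}$ time if and only if a minimum $s$--$t$ cut in a directed graph with $m$ arcs can be found in $m(\log m)^{O(1)}$ time.
\end{cor}

The proof of the first claim of Theorem~\ref{th:converse} does not use integrality. Thus an algorithm solving Problem~\ref{prob} for real squared lengths in $O(n^{2-\eta})$ operations, with $0<\eta\le 1$, would find minimum cuts for real capacities in $O(m^{2-\eta})$ operations. On sparse graphs this would be a polynomial improvement on the strongly polynomial bound of Orlin \cite{Orlin}.

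\section{Conclusion}
The incompatibilities between two trees can be stored in a network of size $\Theta(n\alpha(n))$, although there may be quadratically many of them. As a result, the geodesic between trees with polynomially bounded integer lengths can be found in $n^{1+o(1)}$ time, which is optimal up to the $o(1)$ in the exponent. For such lengths, the problem is equivalent to the minimum $s$--$t$ cut problem up to polylogarithmic factors. For real lengths, the exact complexity remains between linear and $O(n^2\alpha(n)\log n)$, and any reduction of the exponent would carry over to minimum cuts.

\end{document}
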